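\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\DD{\mathcal D}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\newtheorem{la}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\begin{document}
\title[Baker domains for root-finding methods]{Baker domains for
root-finding methods applied to trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Douady asked whether an entire function must have the asymptotic
value $0$ if its Newton iterates tend to infinity in an invariant domain.
We show that the answer is negative already for trigonometric
polynomials. The same holds for every iterative method whose step is a
nonconstant rational function of $f$ and finitely many of its derivatives.
For Newton's method we prove that the answer is positive for real
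trigonometric polynomials, and for all entire functions
if the hyperbolic step of the domain is less than $\pi/2$.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
To solve the equation $f(z)=0$ for an entire function $f$ by Newton's
method, one iterates the meromorphic function
$$N(z):=z-\frac{f(z)}{f'(z)}.$$
Its fixed points are the zeros of $f$, and all of them are attracting.
If $N$ is transcendental, the method can fail in a way that is
impossible for polynomials: the Fatou set may have a component $U$ with
$N(U)\subset U$ in which $N^n\to\infty$. Such a component is an
{\em invariant Baker domain}. We refer to~\cite{Ber} for background.

For instance, $f(z)=\exp(-e^z)$ gives $N(z)=z+e^{-z}$. The real axis lies
in a Baker domain, and $f$ tends to $0$ in the direction in which the
iterates move. Douady asked in 2003 whether this is the only mechanism:
{\em if $N$ has an invariant Baker domain, is $0$ an asymptotic value
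of~$f$?}

By a theorem of Bara\'nski, Fagella, Jarque and
Karpi\'nska~\cite{BFJK}, all Fatou components of $N$ are simply connected.
Let $d_U$ be the hyperbolic distance of curvature $-1$ in an invariant
Baker domain $U$, and call
$$\sigma(U):=\inf_{z\in U}d_U(z,N(z))$$
the {\em hyperbolic step} of $U$. Buff and R\"uckert~\cite{BR} proved
that $f$ tends to $0$ along a curve to $\infty$ in $U$ if $\sigma(U)=0$,
and also if $\sigma(U)$ is less than some unspecified absolute constant.
Bergweiler, Drasin and Langley~\cite{BDL} showed that in general the
answer is negative. Starting from a canonical product with zeros on a
logarithmic spiral, they built a function without finite asymptotic values
which behaves like $z^{1/q}$ in a spiraling region.

Their function is made for the purpose, and its critical values are
unbounded, as follows from~\cite[Lemma~1]{EL}. So one could still
hope for a positive answer for elementary functions, or for functions
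with finitely many singular values. One could also hope that a better
method than Newton's never runs off to infinity in an invariant domain
without cause. We show that both hopes fail, and that they fail together.

Let $\Phi$ be a rational function of variables $x_0,\dots,x_k$ and put
$$T_f(z):=z+\Phi\big(f(z),f'(z),\dots,f^{(k)}(z)\big).$$
Newton's method is the case $\Phi=-x_0/x_1$. The methods of Halley,
Chebyshev, K\"onig and Schr\"oder, of any order and with or without
damping, also have this form. We call a trigonometric polynomial
{\em two-sided} if it can be written as
\begin{equation}\label{trig}
f(z)=\sum_{j=-d'}^{d}c_je^{ijz},\qquad d,d'\geq1,\quad c_j\in\C,\quad
c_{-d'}c_d\neq0 .
\end{equation}
Such a function has order $1$ and only finitely many critical values.
It has no finite asymptotic value. Indeed, if $f\to a\in\C$ along a curve,
then $e^{iz}$ converges along this curve to one of the finitely many
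solutions $w\in\C\setminus\{0\}$ of $\sum c_jw^j=a$, so the curve is bounded.

\begin{thm}\label{thm1}
Let $\Phi$ be any nonconstant rational function. Then there is a
two-sided trigonometric polynomial $f$ for which $T_f$ is a
transcendental meromorphic function with an invariant Baker domain.

For every sufficiently large $d$, the coefficient vectors
$(c_{-d},\dots,c_d)$ of such functions $f$ form a subset of $\C^{2d+1}$
of positive $(4d+1)$-dimensional Hausdorff measure.
\end{thm}

Thus the counterexamples have real codimension at most one.
The theorem is similar in spirit to McMullen's result~\cite{McM} that no
purely iterative algorithm is generally convergent for polynomials of
degree at least four, but the proofs are unrelated.

For Newton's method we can describe all invariant Baker domains that
occur for the functions~(\ref{trig}). It turns out that complex
coefficients are essential.

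\begin{thm}\label{thm2}
Let $f$ be a two-sided trigonometric polynomial. Then $N$ has at most one
invariant Baker domain. If $U$ is such a domain, then there are
$\alpha\in\R\setminus2\pi\mathbb Q$ and a conformal map $\psi$ from a
horizontal strip of finite width onto $U$ such that
$$\psi(t+2\pi)=\psi(t)+2\pi\quad\text{and}\quad N(\psi(t))=\psi(t+\alpha).$$
If $f$ is real on the real axis, or even, or odd, then $N$ has no invariant
Baker domain.
\end{thm}

Our last result concerns arbitrary entire functions. It determines
the best constant in the theorem of Buff and R\"uckert up to a
factor~$3/2$.

\begin{thm}\label{thm3}
Let $f$ be entire and let $U$ be an invariant Baker domain of $N$.
If $\sigma(U)<\pi/2$, then $f$ tends to $0$ along a curve to $\infty$
in~$U$.

There is an entire function of finite order which does not have the
asymptotic value $0$ and whose Newton function has an invariant Baker
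domain $U$ with $\sigma(U)<3\pi/4$.
\end{thm}

The idea behind Theorem~\ref{thm1} is easiest to see for Newton's method.
We prescribe the dynamics first. Take $\alpha>0$ and a simple analytic curve
$\psi:\R\to\C$ with $\psi(t+2\pi)=\psi(t)+2\pi$, and require that
$N(\psi(t))=\psi(t+\alpha)$. This determines $f$ near the curve up to a
constant factor, and $f(z+2\pi)=e^{-J}f(z)$ with
$$J:=\int_0^{2\pi}\frac{\psi'(t)\,dt}{\psi(t+\alpha)-\psi(t)}.$$
For $\psi(t)=t$ we have $J=2\pi/\alpha$, so $f$ decays in the direction of
motion. For the sine curve $\psi(t)=t+ib\sin t$, however,
$$J=\frac{\pi}{s}\Big(2+(s-\alpha)\cot\frac\alpha2\Big),\qquad
s:=\sqrt{\alpha^2+4b^2\sin^2(\alpha/2)}.$$
If $\pi<\alpha<2\pi$, this vanishes for a suitable $b>0$, and then $f$ is
periodic. For general $\Phi$ we meet a nonlinear differential equation of
order $k$. In \S\ref{model} we force it to have a periodic solution by
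letting the curve oscillate rapidly. In \S\ref{construction} we approximate
this solution by trigonometric polynomials and recover an invariant curve by
adjusting one parameter. Theorems~\ref{thm2} and~\ref{thm3} are proved in
\S\ref{newton} and~\S\ref{asymptotic}.

Lifting rotation domains to Baker domains is an idea of
Herman~\cite{Her}; see also~\cite{BF}. It was applied to Newton's method
in~\cite{BR} and~\cite{FF}, in examples where $0$ is an asymptotic value.
The use of rapid oscillations to steer a differential equation is borrowed
from averaging theory~\cite{KJ} and convex integration~\cite{Gro}.

\section{The construction of a model}\label{model}
Throughout, ``periodic'' means $2\pi$-periodic, and $[u]$ is the mean of a
periodic function $u$ over $[0,2\pi]$. We write
$S(\rho):=\{t\in\C:|\im t|<\rho\}$ and
$$\DD(c):=\big\{\beta\in\R:|e^{ij\beta}-1|\geq c/j^2
\text{ for all } j\in\Z\setminus\{0\}\big\}.$$
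Almost every real number is a Lebesgue density point of $\DD(c)$ for some
$c>0$. Let $\Phi=P/Q$ with coprime polynomials $P$ and $Q$. This section is
devoted to the proof of the following lemma.

\begin{la}\label{lamodel}
There exist $c,\rho>0$, a density point $\alpha$ of $\DD(c)$, a univalent
function $\psi$ on $S(3\rho)$ with $\psi(t)-t$ periodic, a periodic
holomorphic function $F$ on $\psi(S(3\rho))$ and a trigonometric polynomial
$h$ such that:
\begin{itemize}
\item[(a)] $Q(F,\dots,F^{(k)})$ has no zeros, and
$T_F(\psi(t))=\psi(t+\alpha)$;
\item[(b)] $\psi(t+\alpha)-\psi(t)$ is not constant;
\item[(c)] $[v]=1$, where
$\displaystyle v(t):=\frac1{\psi'(t+\alpha)}\,
\frac{\partial}{\partial\lambda}T_{F+\lambda h}(\psi(t))\Big|_{\lambda=0}$.
\end{itemize}
\end{la}

We may assume that $\Phi$ depends on $x_k$. If $k=0$, we prove the lemma for
the function $\Phi(x_1)$ and then replace $F$ and $h$ by their derivatives.
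So let $k\geq1$, and write $x=(x_0,\dots,x_{k-1})$ and $y=x_k$.

We begin by solving for the highest derivative. Let $\ell\geq1$ be the degree
of $\Phi$ in $y$. Let $E(x,s)$ be the product of the leading coefficient of
$P-sQ$, the discriminant of $P-sQ$ and the resultant of $P$ and $Q$, all taken
with respect to $y$. This is a nonzero polynomial. If $E(x,s)\neq0$, then
$\Phi(x,y)=s$ has exactly $\ell$ solutions $y$, and at each of them $Q\neq0$
and $\partial\Phi/\partial y\neq0$. Fix $s_0\in2\pi\N$ with
$E(\cdot,s_0)\not\equiv0$.

Choose a trigonometric polynomial $F_0$ of period $2\pi/\ell!$ such that,
with $\xi_0:=(F_0,\dots,F_0^{(k-1)})$, we have $E(\xi_0(0),s_0)\neq0$. This is
possible since $\xi_0(0)$ can be prescribed. The zeros of $E(\xi_0(t),s_0)$
lie on finitely many horizontal lines, so after a small vertical translation
of $F_0$ none of them is real. Continuing the solutions of
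$\Phi(\xi_0(t),y)=s_0$ over an interval of length $2\pi/\ell!$ permutes them.
Hence each solution is $2\pi$-periodic in $t$, and we select one.

Take $r>0$ such that $E(x,s)\neq0$ whenever $t\in\R$, $|x-\xi_0(t)|<3r$ and
$|s-s_0|<3r$. For each $t$ the selected solution extends to a holomorphic
function $Y(x,s)$ on this set, with
$$\Phi(x,Y(x,s))=s\quad\text{and}\quad Y_s(x,s)\neq0 .$$
The branch $Y$ is locally independent of $t$ and periodic in $t$, and we
suppress $t$ in the notation. Put
$$V(x,s):=(x_1,\dots,x_{k-1},Y(x,s)),$$
and let $V_0(x):=V(x,s_0)$ and
$W(x):=V_s(x,s_0)=(0,\dots,0,Y_s(x,s_0))$. For $|x-\xi_0(t)|\leq2r$ and
$|s-s_0|\leq2r$, these functions and their derivatives are bounded uniformly
in~$t$. With $\Delta(t):=\psi(t+\alpha)-\psi(t)$ and
$X:=(F,\dots,F^{(k-1)})\circ\psi$, the identity in~(a) follows from the system
\begin{equation}\label{ode}
X'(t)=\psi'(t)\,V(X(t),\Delta(t)).
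\end{equation}
We look for $\psi$ and $\alpha$ such that the solution with $X(0)=\xi_0(0)$
is periodic.

Next we describe a family of paths for $X$ to follow. For $p\in\C^k$, let
$F_p-F_0$ be the algebraic polynomial of degree less than $2k$ whose vector
of derivatives of orders $0,\dots,k-1$ equals $0$ at $t=0$ and $p$ at
$t=2\pi$. Put $\xi_p:=(F_p,\dots,F_p^{(k-1)})$, so that
\begin{equation}\label{ends}
\xi_p(0)=\xi_0(0),\qquad\xi_p(2\pi)=\xi_0(0)+p .
\end{equation}
Choose $r_0\in(0,r)$ such that $|\xi_p-\xi_0|\leq r/2$ on $[0,2\pi]$ for
$|p|\leq r_0$. From now on $p$ lies in this closed ball, and all estimates
are uniform in~$p$. On $[0,2\pi]$ we have
\begin{equation}\label{slow}
\xi_p'=V_0(\xi_p)+a_pW(\xi_p),\qquad
a_p:=\frac{F_p^{(k)}-Y(\xi_p,s_0)}{Y_s(\xi_p,s_0)}.
\end{equation}
The term $a_pW$ will be produced by oscillations of $\psi$.

Fix $R$ so large that the principal square root $b_p:=\sqrt{2R^2+4a_p}$ is
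continuous in $(p,t)$ and satisfies $|b_p|\leq2R$ and $|\im b_p|\leq R/2$.
For $m\in\N$, the $m$-th Fej\'er mean $B_p$ of $b_p$ satisfies the same
bounds. Thus
$$A_p(t):=iR+B_p(t)\cos mt$$
is a trigonometric polynomial of degree at most $2m$, depends continuously
on $p$, and satisfies
\begin{equation}\label{Abound}
|A_p(t)|\leq3R\quad\text{and}\quad\im A_p(t)\geq R/2\qquad\text{for }t\in\R.
\end{equation}
The $b_p$ form a compact subset of $L^2[0,2\pi]$, so $B_p\to b_p$ in $L^2$
uniformly in $p$ as $m\to\infty$. Hence, up to an error that tends to $0$
in $L^2$,
\begin{equation}\label{Asquare}
\tfrac12A_p^2-a_p=iRb_p\cos mt+\tfrac14b_p^2\cos2mt .
\end{equation}

For $n\in\N$ we put $\varepsilon:=n^{-1/2}$ and define
$$\psi(t):=t+\tau(t),\qquad\tau(t):=\varepsilon A_p(t)\sin nt .$$
We choose $\alpha=\alpha_n$, independently of $p$, as a density point of
some $\DD(c)$ and in such a way that $n(\alpha_n-s_0)\to\pi/2$. In the rest
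of this section $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with $m$
fixed. Since $s_0\in2\pi\N$, we have for real $t$
\begin{equation}\label{expansions}
\begin{aligned}
\psi'(t)&=\varepsilon^{-1}A_p(t)\cos nt+O(1),\\
\Delta(t)-s_0&=\varepsilon A_p(t)(\cos nt-\sin nt)+o(\varepsilon).
\end{aligned}
\end{equation}
In particular, (b) holds for large $n$.

The curve $\psi$ is embedded for large $n$. To see this, put
$q:=\re A_p/\im A_p$ and observe that
$$\re\psi(t)=t+q(t)\im\psi(t)\qquad\text{for }t\in\R.$$
For large $n$ we have $\sup|q'|\cdot\sup|\im\psi|<1$. Then
$\psi(t_1)=\psi(t_2)$ forces $t_1=t_2$, and differentiating the identity
shows that $\psi'$ has no real zeros. As $\tau$ is periodic, $\psi$ is
univalent in some strip around~$\R$.

Now let $X$ be the solution of~(\ref{ode}) with $X(0)=\xi_0(0)$. Consider
an interval $[0,t_1]\subset[0,2\pi]$ on which it exists and satisfies
$|X-\xi_0|\leq r$. Let $\Theta^\tau$ denote the local flow of the holomorphic
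vector field $V_0$ for complex time $\tau$, and put
$$Z(t):=\Theta^{-\tau(t)}(X(t)).$$
Then $Z(0)=X(0)$, $Z=X+O(\varepsilon)$ and
$D\Theta^{-\tau}(X)=I+O(\varepsilon)$. Using
$D\Theta^{-\tau}(X)V_0(X)=V_0(Z)$ and~(\ref{expansions}), we obtain
\begin{align*}
Z'&=\psi'\,D\Theta^{-\tau}(X)V(X,\Delta)-\tau'V_0(Z)\\
&=V_0(Z)+\psi'\,D\Theta^{-\tau}(X)\big(V(X,\Delta)-V_0(X)\big)\\
&=V_0(Z)+\psi'\cdot(\Delta-s_0)\big(W(Z)+O(\varepsilon)\big)\\
&=V_0(Z)+\gamma_pW(Z)+o(1),
\end{align*}
where
$$\gamma_p:=A_p^2\cos nt\,(\cos nt-\sin nt)
=\tfrac12A_p^2\,(1+\cos2nt-\sin2nt).$$
Comparison with~(\ref{slow}) gives
\begin{align*}
Z(t)-\xi_p(t)={}&\int_0^t\Big(V_0(Z)-V_0(\xi_p)
+\gamma_p\big(W(Z)-W(\xi_p)\big)\Big)\\
&+\int_0^t(\gamma_p-a_p)W(\xi_p)+o(1).
\end{align*}
Since $|\gamma_p|\leq18R^2$, Gronwall's inequality yields a constant $K$,
independent of $m$ and $n$, such that
\begin{equation}\label{gronwall}
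|X-\xi_p|\leq K\sup_{0\leq t\leq2\pi}
\left|\int_0^t(\gamma_p-a_p)W(\xi_p)\right|+o(1)
\quad\text{on }[0,t_1].
\end{equation}
We split $\gamma_p-a_p$ into $\frac12A_p^2-a_p$ and $\gamma_p-\frac12A_p^2$
and apply the Riemann--Lebesgue lemma, which holds uniformly on compact
subsets of $L^1$. By~(\ref{Asquare}) the contribution of the first part tends
to $0$ as $m\to\infty$. For fixed $m$, that of the second part tends to $0$
as $n\to\infty$. So we can fix $m$ such that the right side
of~(\ref{gronwall}) is at most $r_0/4$ for all large~$n$.

It follows that $|X-\xi_0|\leq3r/4$ on $[0,t_1]$. By continuity $X$ exists
on all of $[0,2\pi]$ and satisfies $|X-\xi_p|\leq r_0/4$ there. It depends
continuously on $p$, and by~(\ref{ends}) the map
$$p\mapsto p-X(2\pi)+\xi_0(0)$$
sends the ball $|p|\leq r_0$ into itself. Let $p$ be a fixed point, which
exists by Brouwer's theorem. Then $X(2\pi)=X(0)$, so $X$ extends to a
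periodic solution of~(\ref{ode}). It is real analytic and thus holomorphic in
a strip. For small $\rho$ we define $F:=X_0\circ\psi^{-1}$ on
$\psi(S(3\rho))$, where $X=(X_0,\dots,X_{k-1})$. By~(\ref{ode}) we have
$F^{(j)}\circ\psi=X_j$ for $j<k$ and $F^{(k)}\circ\psi=Y(X,\Delta)$. This
proves~(a).

For~(c) it suffices to find $h$ with $[v]\neq0$, since $v$ is linear in $h$.
Put
$$\varphi_j:=\frac{\partial\Phi}{\partial x_j}\big(X,Y(X,\Delta)\big),\qquad
\omega(t):=\frac1{\psi'(t)\psi'(t+\alpha)},\qquad
\partial:=\frac1{\psi'}\frac{d}{dt}.$$
Then $v=\psi'\omega\sum_{j=0}^k\varphi_j\,\partial^j(h\circ\psi)$. Suppose
that $[v]=0$ for all trigonometric polynomials $h$. The curve $e^{i\psi}$ is a
Jordan curve separating $0$ from $\infty$. By Runge's theorem, $[v]=0$ for all
periodic $h$ holomorphic near $\psi(\R)$. Taking $h(\psi(t))=e^{i\nu t}$ with
$\nu\in\Z$ and integrating by parts, we find that
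$\sum_{j=0}^k(-\partial)^j(\varphi_j\omega)=0$. Define $\Xi_k:=\varphi_k\omega$
and $\Xi_j:=\varphi_j\omega-\partial\,\Xi_{j+1}$ for $j<k$. Then $\Xi_0=0$, so
$(\Xi_1,\dots,\Xi_k)$ solves the linear system
\begin{equation}\label{adjoint}
\Xi_{j+1}'=\psi'\Big(\frac{\varphi_j}{\varphi_k}\,\Xi_k-\Xi_j\Big),
\qquad0\leq j<k .
\end{equation}

In the complex disk $|t|<2/n$ we have $\psi'=O(1/\varepsilon)$ and
$\Delta-s_0=O(\varepsilon)$. By~(\ref{ode}), $X$ continues holomorphically to
this disk, with $X-\xi_0(0)=O(1/(n\varepsilon))=O(\varepsilon)$. Hence the
$\varphi_j$ are holomorphic there, and $\varphi_k$ has no zeros.
By~(\ref{adjoint}), $\Xi_k$ also continues holomorphically to the disk, and
$$\Xi_k(t)\,\psi'(t)\,\psi'(t+\alpha)=\varphi_k(t)\neq0 .$$
But $\varepsilon\psi'(\zeta/n)=A_p(0)\cos\zeta+o(1)$ for $|\zeta|\leq2$. So
by~(\ref{Abound}) and Rouch\'e's theorem, $\psi'$ has a zero in the disk if $n$
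is large. This contradiction completes the proof of Lemma~\ref{lamodel}.

\section{The construction of $f$}\label{construction}
To pass from $F$ to a trigonometric polynomial we need Arnold's
theorem~\cite{Arn} on perturbations of rotations, in its complex form
(cf.~\cite{Ris}). For completeness we include the proof, by a standard
scheme of the kind used in~\cite{LM}.

\begin{la}\label{laarnold}
Given $c,\rho>0$, there are $\varepsilon_*,C>0$ with the following property.
Let $\beta\in\DD(c)$, and let $u$ be periodic and holomorphic in $S(\rho)$
with $\|u\|:=\sup|u|\leq\varepsilon_*$. Then there are $\mu=\mu(\beta,u)\in\C$
and a holomorphic function $H$ on $S(\rho/4)$, with $H(t)-t$ periodic, such that
$$H(t)+\beta+\mu+u(H(t))=H(t+\beta)$$
and
$$|H(t)-t|+|H'(t)-1|\leq C\|u\|,\qquad|\mu+[u]|\leq C\|u\|^2 .$$
If $u$ depends holomorphically on a parameter, then so does $\mu$.
\end{la}

\begin{proof}
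Constants will depend only on $c$ and $\rho$. Put $\rho_j:=(1+2^{-j})\rho/4$,
$H_0(t):=t$ and $\mu_0:=0$. Suppose that $\mu_j$ and $H_j$ are defined, with
\begin{equation}\label{induction}
|H_j(t)-t|\leq\rho/4\quad\text{and}\quad|H_j'(t)-1|\leq1/4\qquad
\text{in }S(\rho_j).
\end{equation}
Let
$$e_j(t):=H_j(t)+\beta+\mu_j+u(H_j(t))-H_j(t+\beta)$$
and let $\varepsilon_j$ be the supremum of $|e_j|$ in $S(\rho_j)$. Put
$K_j(t):=1/H_j'(t+\beta)$ and $\nu_j:=-[e_jK_j]/[K_j]$, so that
$|\nu_j|\leq2\varepsilon_j$. By Fourier expansion, the equation
$$w_j(t+\beta)-w_j(t)=(e_j(t)+\nu_j)K_j(t)$$
has a periodic solution of mean $0$, and $|w_j|\leq C_18^j\varepsilon_j$ in
$S((\rho_j+\rho_{j+1})/2)$. We set $H_{j+1}:=H_j+H_j'w_j$ and
$\mu_{j+1}:=\mu_j+\nu_j$. In $S(\rho_{j+1})$, the function $H_{j+1}-H_j$ and
its derivative are bounded by $C_216^j\varepsilon_j$. Since
$(1+u'\circ H_j)H_j'=e_j'+1/K_j$, we have
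$$e_{j+1}=e_j'w_j+u\circ H_{j+1}-u\circ H_j-(u'\circ H_j)(H_{j+1}-H_j).$$
Thus $\varepsilon_{j+1}\leq C_364^j\varepsilon_j^2$ if~(\ref{induction})
also holds for $j+1$.

For small $\varepsilon_*$ it follows by induction that~(\ref{induction}) and
$\varepsilon_{j+1}\leq\varepsilon_j/128$ hold for all $j$. So $H_j$ and $\mu_j$
converge. The estimate for $\mu$ follows from $\nu_0=-[u]$ and
$\varepsilon_1\leq C_3\|u\|^2$. Each step preserves holomorphic dependence
on a parameter, and the convergence is uniform.
\end{proof}

We now prove Theorem~\ref{thm1}. Let $c,\rho,\alpha,\psi,F,h$ be as in
Lemma~\ref{lamodel}, and let $\|\cdot\|_\Omega$ be the supremum norm on
$\Omega:=\psi(S(2\rho))$. If $G$ is periodic and holomorphic in $\Omega$ and
$\|G-F\|_\Omega$ is small, then
$$u_G(t):=\psi^{-1}\big(T_G(\psi(t))\big)-t-\alpha$$
is periodic and holomorphic in $S(\rho)$. By Cauchy's estimates,
$G\mapsto u_G$ is Lipschitz continuous near $F$. Lemma~\ref{lamodel} gives
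$u_{F+\lambda h}=\lambda v+O(\lambda^2)$ with $[v]=1$.

Let $\eta>0$ be small. By Runge's theorem, applied in the variable $e^{iz}$,
there are trigonometric polynomials $f_0$ with
\begin{equation}\label{runge}
\|f_0-F\|_\Omega<\eta^2 .
\end{equation}
For every sufficiently large $d>\deg h$, those of the form~(\ref{trig}) with
$d'=d$ form a nonempty open subset of $\C^{2d+1}$. Fix such an $f_0$. Then
$f_0+\lambda h$ is two-sided for all $\lambda$. The set
$$\mathcal B:=\{\beta\in\DD(c):|\beta-\alpha|<\eta^2\}$$
has positive measure. For $\beta\in\mathcal B$ and $|\lambda|<2\eta$ we apply
Lemma~\ref{laarnold} to $u:=\alpha-\beta+u_{f_0+\lambda h}$. We have
$\|u\|=O(\eta)$ and
$$\mu(\beta,u)=-\lambda+O(\eta^2),$$
with constants independent of $f_0$, $\beta$ and $\eta$. If $\eta$ is small
enough, Rouch\'e's theorem gives $\lambda=\lambda(\beta)$ with $|\lambda|<\eta$
and $\mu(\beta,u)=0$. We define
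$$f:=f_0+\lambda(\beta)h\quad\text{and}\quad\Psi:=\psi\circ H .$$
Then $\Psi$ is univalent in $S(\rho/4)$, the function $\Psi(t)-t$ is periodic,
and
$$T_f(\Psi(t))=\Psi(t+\beta).$$
As $\beta\neq0$, the iterates of $T_f$ tend to $\infty$ locally uniformly in
the invariant domain $\Psi(S(\rho/4))$. The meromorphic function $T_f(z)-z$ is
periodic, and by~(b) it is not constant if $\eta$ is small. Hence $T_f$ is
transcendental, and the Fatou component containing $\Psi(S(\rho/4))$ is an
invariant Baker domain.

It remains to estimate the size of the set of these $f$. Let
$\beta_1,\beta_2\in\mathcal B$, with corresponding parameters
$\lambda_1,\lambda_2$ and conjugacies $H_1,H_2$. Both conjugacies are close to
the identity in $C^1$, so $M:=H_1^{-1}\circ H_2$ is defined on $\R$, and
$M(t)-t$ is periodic. The Lipschitz continuity of $G\mapsto u_G$ gives
$$H_2(t+\beta_2)=H_1(M(t)+\beta_1)+O(|\lambda_1-\lambda_2|),$$
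and therefore $M(t+\beta_2)=M(t)+\beta_1+O(|\lambda_1-\lambda_2|)$. Taking
means, we get
$$|\beta_1-\beta_2|=O(|\lambda_1-\lambda_2|).$$
Thus $\mathcal B$ is a Lipschitz image of $\lambda(\mathcal B)$. Consequently,
for an open set of $f_0$, the complex line $f_0+\C h$ meets the set in
Theorem~\ref{thm1} in a set whose one-dimensional Hausdorff measure exceeds a
fixed positive number.

For a linear map from $\R^{4d+2}$ onto $\R^{4d}$, the upper integral of the
one-dimensional measures of the fibers of a set is at most a constant times
the $(4d+1)$-dimensional measure of the set~\cite[Theorem~7.7]{Mat}. Applying
this to the projection along $\C h$ completes the proof of
Theorem~\ref{thm1}.

\begin{rem}
If $k\geq1$, we can take $F_0$ as close to the constant $1$, and $r$ as small,
as we please. Then $f$ stays as close to $1$ as we please along an open set of
escaping orbits. The proof gives no explicit bound for the degree of~$f$.
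\end{rem}

\section{Newton's method for trigonometric polynomials}\label{newton}
In this section we prove Theorem~\ref{thm2}. Let $f$ be given
by~(\ref{trig}). Then $N(z)-z$ is a rational function of $e^{iz}$, and
\begin{equation}\label{limits}
N(z)-z\to
\begin{cases}-i/d'&\text{as }\im z\to+\infty,\\
i/d&\text{as }\im z\to-\infty.\end{cases}
\end{equation}
Translation by $2\pi$ commutes with $N$ and permutes the Fatou components.
These are simply connected~\cite{BFJK}. So by Koebe's distortion theorem, for
points $z,w$ in a Fatou component $V$,
\begin{equation}\label{koebe}
|z-w|\leq C\dist(z,\partial V),
\end{equation}
where $C$ depends only on an upper bound for $d_V(z,w)$.

\begin{la}\label{lathin}
Let $V$ be an invariant Fatou component of $N$ which is disjoint from
$V+2\pi j$ for all $j\in\Z\setminus\{0\}$. Let $(w_n)$ be a sequence in $V$
such that $\im w_n$ and $d_V(w_n,N(w_n))$ are bounded. Then $(w_n)$ has a limit
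point in~$V$.
\end{la}

\begin{proof}
Suppose not. The intersection of $V$ with any horizontal strip has finite
area, and hence $\dist(w_n,\partial V)\to0$. By~(\ref{koebe}) we have
$f(w_n)/f'(w_n)\to0$. By periodicity, the distance from $w_n$ to the zeros of
$f$ tends to $0$. But the disks of some fixed radius around the zeros lie in
the Fatou set. This contradicts $\dist(w_n,\partial V)\to0$.
\end{proof}

Let $U$ be an invariant Baker domain. We first show that $U+2\pi=U$. Suppose
that $U$ is disjoint from all $U+2\pi j$ with $j\neq0$. Then
$\dist(z,\partial U)\leq\pi$ in $U$. For an orbit $(w_n)$ in $U$, the distances
$d_U(w_n,w_{n+1})$ are bounded by the Schwarz--Pick lemma, so $|w_{n+1}-w_n|$
is bounded by~(\ref{koebe}). Together with~(\ref{limits}) this shows that
$\im w_n$ is bounded. Since $w_n\to\infty$, this contradicts
Lemma~\ref{lathin}.

So $U+2\pi j=U$ for some $j\geq1$, and $U$ contains a curve $\Gamma$ made up of
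the translates by $2\pi j\Z$ of an arc from a point $z$ to $z+2\pi j$. This
curve separates an upper half-plane from a lower one. The imaginary part has
the same maximum and the same minimum on $\Gamma$ and on $\Gamma+2\pi$, so the
two curves meet. Thus $U+2\pi=U$.

The image $U^*$ of $U$ under $z\mapsto e^{iz}$ is therefore a doubly connected
domain separating $0$ from $\infty$. The formula $g(e^{iz}):=e^{iN(z)}$ defines
a holomorphic self-map $g$ of $U^*$ which acts trivially on the fundamental
group. If $\{0\}$ were a complementary component of $U^*$, then $g$ would
extend to a self-map of the hyperbolic domain $U^*\cup\{0\}$ with $g(0)=0$ and
$g'(0)=e^{1/d'}>1$, which is impossible. The same argument applies at $\infty$.
So $U^*$ has finite modulus, and there is a conformal map $\psi:S(h)\to U$ with
$0<h<\infty$ and $\psi(t+2\pi)=\psi(t)+2\pi$.

The map $g$ cannot shorten the closed geodesic of $U^*$, so it is a local
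isometry by the Schwarz--Pick lemma. Hence $\psi^{-1}\circ N\circ\psi$ is an
automorphism of $S(h)$ that commutes with translation by $2\pi$. This means
that $N(\psi(t))=\psi(t+\alpha)$ with $\alpha\in\R$. If $\alpha/2\pi$ were
rational, an iterate of $N$ would be a translation. This is impossible since
$N$ has attracting fixed points.

Next suppose that $U_1$ and $U_2$ are distinct invariant Baker domains, with
conformal maps $\psi_j$ and translation lengths $\alpha_j$. Let $A$ be the
closed region between the curves $\Gamma_j:=\psi_j(\R)$. It lies in a horizontal
strip. We claim that $f$ has no zeros in $A$. The proof is a pull-back
argument as in~\cite{MS}.

Suppose that $\zeta\in A$ is a zero. Its immediate basin $V$ is contained in $A$
and disjoint from its translates. In particular, $V$ contains only finitely many
critical points of $N$. Let $V'$ be the domain obtained from $V$ by removing
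$\zeta$ and the orbits of these critical points, and put
$V'':=V\cap N^{-1}(V')\subset V'$. In $A$, the function $N(z)-z$ is bounded
outside small disjoint disks around the poles. So $N$ is unbounded on every
curve to $\infty$ in $A$, and it follows that $N:V''\to V'$ is a covering.

Choose $w_0\in V''$ and an arc in $V'$ from $N(w_0)$ to $w_0$. Lifting it
repeatedly, we obtain arcs from $w_{n-1}$ to points $w_n$ with
$N(w_n)=w_{n-1}$. The hyperbolic lengths of these arcs in $V'$ do not increase,
so $d_V(w_n,N(w_n))$ is bounded. Since $N^n(w_n)=w_0\neq\zeta$, while
$N^n\to\zeta$ locally uniformly in $V$, the sequence $(w_n)$ has no limit point
in $V$. This contradicts Lemma~\ref{lathin} and proves the claim.

Thus $f'/f$ is holomorphic on $A$. On $\Gamma_j$ it equals
$-1/(\psi_j(t+\alpha_j)-\psi_j(t))$. For real $s\neq0$ the periodic function
$\psi_j(t+s)-\psi_j(t)$ has no zeros, and for $s=\pm2\pi$ it is constant. So the
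argument of $f'/f$ has increment $0$ over a period of $\Gamma_j$. By the argument
principle, $f'/f$ has no zeros in $A$, and thus $N$ has no poles in~$A$.

Hence $g$ is holomorphic on the closed ring $e^{iA}$, and it maps each boundary
curve homeomorphically onto itself, preserving the orientation. Another
application of the argument principle shows that $g$ takes no values outside the
ring. So $N(A)\subset A$, and $A$ lies in the Fatou set by Montel's theorem.
This contradicts $U_1\neq U_2$.

Finally, suppose that $N$ has an invariant Baker domain $U$. If $f$ is even or
odd, then $-U$ is also one. It is different from $U$, because $N^n(z)/n$ tends to
$\alpha$ in $U$ and to $-\alpha$ in $-U$. This contradicts uniqueness.

If $f$ is real, then uniqueness shows that $U$ is symmetric with respect to $\R$.
So $U$ contains a real point $\psi(t_0)$. Its orbit is real, and modulo $2\pi$ it
is dense in the curve $\psi(t_0+\R)$. Hence this curve is the real axis, and
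$\R\subset U$. But $f'$ has a real zero, which is a pole or a fixed point of $N$
and so cannot lie in $U$. This completes the proof of Theorem~\ref{thm2}.

\section{Asymptotic values and the hyperbolic step}\label{asymptotic}
For the first part of Theorem~\ref{thm3} we use the growth theorem and
Grunsky's bound for the argument of a univalent function; see~\cite{Dur}.

\begin{la}\label{lagrunsky}
Let $\chi$ be univalent in the unit disk, with $\chi(0)=0$ and $\chi'(0)=1$. Then
$$|\chi(\zeta)|\leq\frac{|\zeta|}{(1-|\zeta|)^2}\quad\text{and}\quad
\left|\arg\frac{\chi(\zeta)}{\zeta}\right|\leq\log\frac{1+|\zeta|}{1-|\zeta|}.$$
\end{la}

The case $\sigma(U)=0$ is covered by~\cite{BR}, so let $0<\sigma(U)<\pi/2$.
Choose a conformal map $\varphi$ from the right half-plane onto $U$ such that
$g:=\varphi^{-1}\circ N\circ\varphi$ has its Denjoy--Wolff point at $\infty$.
By the Julia--Wolff theorem there is $A\geq1$ such that $\re g(w)\geq A\re w$ for
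all $w$, and $g(x)/x\to A$ as $x\to+\infty$. These two facts give
$\sigma(U)=\log A$.

For $x>0$ put
$$\chi_x(\zeta):=\frac{\varphi\big(x\frac{1+\zeta}{1-\zeta}\big)-\varphi(x)}
{2x\varphi'(x)}\quad\text{and}\quad\zeta_x:=\frac{g(x)-x}{g(x)+x}.$$
Then
$$x\frac{d}{dx}\log f(\varphi(x))
=-\frac{x\varphi'(x)}{\varphi(g(x))-\varphi(x)}=-\frac1{2\chi_x(\zeta_x)}.$$
As $x\to\infty$ we have $\zeta_x\to(A-1)/(A+1)>0$. By Lemma~\ref{lagrunsky},
$\chi_x(\zeta_x)$ stays bounded and $|\arg\chi_x(\zeta_x)|\leq\log A+o(1)$.
Since $\log A<\pi/2$, the real part of $1/\chi_x(\zeta_x)$ exceeds a positive
constant for large $x$. Hence $f(\varphi(x))\to0$. The zeros of $f$ lie in Fatou
components other than $U$, so $\varphi(x)$ has no finite limit point. Thus
$\varphi(x)\to\infty$, as required.

For the second part we make $f$ behave like a power of $z$ in a spiraling
region, as in~\cite{BDL}. We use a complex exponent, however, and a region that
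fills almost the whole plane. Let $L=x+iy$ and $\kappa:=1/(1-e^L)$. Then
$\re(\kappa L)$ has the sign of
$$x-e^x(x\cos y+y\sin y),$$
which is positive for $x=y=3\pi/4$. We take $x=3\pi/4$ and $y$ slightly smaller.
Then $0<|\kappa|<1$ and
$$c:=\re(\kappa L)>0,\qquad h_0:=\pi\re(1/L)>2/3 .$$
Choose $h_1,h_2$ and $0<\delta<1/x$ with $2/3<h_2<h_1<h_0-\pi\delta/2$, and define
$$f_0(z):=\sum_{n=0}^\infty\frac{(-z)^n}{(n-\kappa)\,\Gamma(1+\delta Ln)}.$$
We shall use the inequality~\cite[(5.6.7)]{NIST}
\begin{equation}\label{gamma}
|\Gamma(w)|\geq\Gamma(\re w)\,e^{-\pi|\im w|/2}\qquad\text{for }\re w\geq\tfrac12 .
\end{equation}
It shows first of all that $f_0$ is entire and of finite order.

For $|\im t|\leq h_1$ and $\nu\in\{-\frac12,\frac12,\frac32,\dots\}$, let $I_\nu$
be the integral of
$$\frac{\pi e^{Lts}}{(s-\kappa)\,\Gamma(1+\delta Ls)\sin\pi s}$$
over the line $s=\nu+i\eta/L$, $\eta\in\R$. We need only $\nu=-\frac12$ and
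large $\nu$. Since $\re(Ls)=\nu x$ on the line and $\re(L\kappa)>0$, the point
$\kappa$ lies strictly between these lines. By~(\ref{gamma}), the modulus of the
integrand is at most
$$\frac{C^{1+|\nu|}\,|e^{Lt\nu}|}{\Gamma(1+\delta x\nu)}
\exp\big(-(h_0-\pi\delta/2-h_1)|\eta|\big),$$
with $C$ independent of $t$, $\nu$ and $\eta$. The same exponential decay in
$\eta$ holds between the lines. Thus $I_\nu\to0$ as $\nu\to\infty$, while
$I_{-1/2}$ is bounded for $\re t\geq0$. The residues at $s=0,1,2,\dots$ add up to
$f_0(e^{Lt})$, and the residue at $\kappa$ is a nonzero constant times
$e^{\kappa Lt}$. Therefore
\begin{equation}\label{power}
f_0(e^{Lt})=C_0e^{\kappa Lt}+O(1)\qquad\text{for }\re t\geq0,\ |\im t|\leq h_1,
\end{equation}
with $C_0\neq0$.

By the Denjoy--Carleman--Ahlfors theorem, $f_0$ has only finitely many asymptotic
values. Let $a\in\C$ be none of them and put $f:=f_0-a$. Then $0$ is not an
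asymptotic value of the transcendental function $f$. In particular, $f$ is not of
the form $Pe^Q$ with polynomials $P,Q$, so $N$ is transcendental. The
estimate~(\ref{power}) also holds for $f$, and it may be differentiated in any
narrower half-strip. Since $1-1/\kappa=e^L$, we obtain there
$$N(e^{Lt})=e^{Lg(t)},\qquad g(t)=t+1+O(e^{-c\re t})\quad\text{as }\re t\to\infty.$$

The errors are summable along orbits. So if $t_0$ is large, then all iterates of
$g$ are defined on $\Sigma:=\{t:\re t>t_0,\ |\im t|<h_2\}$ and satisfy
$\re g^n\to\infty$ with bounded imaginary part. As $g(\Sigma)$ meets $\Sigma$, the
image of $\Sigma$ under $t\mapsto e^{Lt}$ lies in an invariant Baker domain $U$
of~$N$. By the Schwarz--Pick lemma,
$$\sigma(U)\leq\lim_{t\to+\infty}d_\Sigma(t,g(t))=\frac{\pi}{2h_2}<\frac{3\pi}4 .$$
This proves Theorem~\ref{thm3}.

\begin{rem}
The best constant in Theorem~\ref{thm3} is not determined here. Optimizing over
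$L$ leads to the infimum of $|L|^2/(2\re L)$ subject to $\re L>0$ and
$\re(L/(1-e^L))>0$, which is approximately $2.25$. We expect this to be the best
constant, but we have no proof.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Arn} V.~I. Arnold, Small denominators. I. Mappings of the circle onto
itself, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 21--86.
\bibitem{BF} K. Bara\'nski and N. Fagella, Univalent Baker domains,
Nonlinearity 14 (2001), 411--429.
\bibitem{BFJK} K. Bara\'nski, N. Fagella, X. Jarque and B. Karpi\'nska, On the
connectivity of the Julia sets of meromorphic functions, Invent. Math. 198
(2014), 591--636.
\bibitem{Ber} W. Bergweiler, Iteration of meromorphic functions, Bull. Amer.
Math. Soc. (N.S.) 29 (1993), 151--188.
\bibitem{BDL} W. Bergweiler, D. Drasin and J.~K. Langley, Baker domains for
Newton's method, Ann. Inst. Fourier 57 (2007), 803--814.
\bibitem{BR} X. Buff and J. R\"uckert, Virtual immediate basins of Newton maps
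and asymptotic values, Int. Math. Res. Not. (2006); arXiv:math/0601644.
\bibitem{Dur} P.~L. Duren, Univalent Functions, Springer, New York, 1983.
\bibitem{EL} A.~E. Eremenko and M.~Yu. Lyubich, Dynamical properties of some
classes of entire functions, Ann. Inst. Fourier 42 (1992), 989--1020.
\bibitem{FF} R. Florido and N. Fagella, Dynamics of projectable functions:
towards an atlas of wandering domains for a family of Newton maps,
arXiv:2309.01411.
\bibitem{Gro} M. Gromov, Partial Differential Relations, Springer, Berlin, 1986.
\bibitem{Her} M.~R. Herman, Are there critical points on the boundaries of
singular domains?, Comm. Math. Phys. 99 (1985), 593--612.
\bibitem{KJ} J. Kurzweil and J. Jarn\'{\i}k, Limit processes in ordinary
differential equations, Z. Angew. Math. Phys. 38 (1987), 241--256.
\bibitem{LM} M. Levi and J. Moser, A Lagrangian proof of the invariant curve
theorem for twist mappings, Proc. Sympos. Pure Math. 69 (2001), 733--746.
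\bibitem{Mat} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces,
Cambridge University Press, Cambridge, 1995.
\bibitem{MS} S. Mayer and D. Schleicher, Immediate and virtual basins of Newton's
method for entire functions, Ann. Inst. Fourier 56 (2006), 325--336.
\bibitem{McM} C. McMullen, Families of rational maps and iterative root-finding
algorithms, Ann. of Math. (2) 125 (1987), 467--493.
\bibitem{NIST} F.~W.~J. Olver et al. (eds.), NIST Handbook of Mathematical
Functions, Cambridge University Press, Cambridge, 2010.
\bibitem{Ris} E. Risler, Lin\'earisation des perturbations holomorphes des
rotations et applications, M\'em. Soc. Math. Fr. (N.S.) 77 (1999).
\end{thebibliography}
\end{document}
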